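\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Ccinf}{C^{\infty}_{\mathsf c}}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On isolated atoms and almost periodicity in crystalline measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
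Meyer conjectured that crystalline measures are almost periodic. Following work of Favorov, the weakest form of this conjecture was disproved by Maz\'a\v{c}, Richard and Strungaru, who found a crystalline Fourier eigenmeasure that is not translation bounded as a distribution. We give a short proof of their theorem, starting from Poisson's summation formula. We construct a crystalline measure that differs from suitable translates of itself, on arbitrarily long intervals, by a single atom of arbitrarily large mass. For each of the four eigenvalues, this yields an eigenmeasure whose convolution with \emph{every} non-zero smooth function of compact support is unbounded. The same building blocks also give a norm almost periodic crystalline measure that is not a Fourier quasicrystal.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the problem and the constructions that led to its solution. Our argument is outlined, and compared with the existing one, in Section~\ref{sec:overview}.

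\subsection{Crystalline measures}

By Poisson's summation formula, the Dirac comb of a lattice and its Fourier transform are both measures of locally finite support. Tempered distributions with this property were named \emph{crystalline measures} by Meyer in 2016 \cite{Mey16}. Lev and Olevskii had obtained aperiodic examples from model sets \cite{LO16}, and Kolountzakis then found an elementary construction \cite{K16}. He superposed periodic measures that vanish, along with their Fourier transforms, on longer and longer intervals about the origin. Such measures exist by a dimension count. Baake, Spindeler and Strungaru later showed that they can be chosen to be Fourier eigenmeasures \cite{BSS23}.

\subsection{Meyer's conjecture}

In 2017, Meyer conjectured that all crystalline measures are almost periodic distributions \cite[Conj.~2.1]{Mey17}. In 2024, Favorov constructed a crystalline measure whose convolution with a certain Schwartz function is unbounded \cite{Fav24}. He left open the case of compactly supported test functions.

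\smallskip

That case was settled in 2026 by Maz\'a\v{c}, Richard and Strungaru \cite[Thm.~4.11]{MRS26}. Given $\lambda\in\{\pm1,\pm\ii\}$ and a non-zero $\varphi\in\Ccinf(\RR)$, their theorem provides a number $y\in\RR$ and a crystalline measure $\eta$ with $\widehat\eta=\lambda\eta$, such that the convolution of $\eta$ with $\ee^{2\pi\ii xy}\varphi(x)$ is not Bohr almost periodic. Moreover, $\eta$ is neither translation bounded as a distribution nor strongly tempered.

\smallskip

Their proof inserts the periodic eigenmeasures of \cite{BSS23} into Favorov's construction. Temperedness comes from a mean value estimate, rationally independent shifts prevent cancellation, and $y$ serves to avoid the zeros of the entire function $\widehat\varphi$. Almost periodicity is then excluded via Fourier--Bohr coefficients and Bessel's inequality. Finally, translation boundedness is excluded by showing that, for crystalline measures, it is equivalent to almost periodicity \cite[Thm.~3.9]{MRS26}.

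\subsection{Overview of the article}\label{sec:overview}

We give a proof that needs none of these steps. It rests on a crystalline measure $\mu$ whose translates satisfy
\begin{equation}\label{eq:key}
\tau_{-x_n}\mu-\mu\,=\,r_n\,\delta_0\qquad\text{on }(-r_n,r_n)
\end{equation}
for suitable $x_n\in\RR$ and $r_n\to\infty$. For any test function $\varphi$ of compact support, any $x$ and all large $n$, this gives $(\mu*\varphi)(x+x_n)=(\mu*\varphi)(x)+r_n\varphi(x)$, so unboundedness can be read off. The resulting Theorem~\ref{thm:main} is stronger than the one quoted above: a single eigenmeasure works for all $\varphi$ and all $y$.

\smallskip

Two ideas are taken from earlier work. The superposition of periodic measures with growing gaps is due to Kolountzakis \cite{K16}. The use of slowly varying factors, which are small near the origin and large far away, is the Fourier dual of Favorov's differences of nearby translates, and he too evaluates a convolution where one such factor peaks \cite[Lem.~2]{Fav24}. What we add is an explicit building block that keeps exactly one atom in the middle of its gap. The slowly varying factor deletes this atom at the origin and amplifies a distant periodic copy of it. If the periods are nested, as for Toeplitz sequences \cite{JK69}, all other blocks drop out of \eqref{eq:key}.

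\smallskip

Section~\ref{sec:prelim} fixes the notation and provides the building blocks. The proof of the main theorem is completed in Section~\ref{sec:main}. The remainder is supplementary. Section~\ref{sec:compare} recovers a divergent series that appears in \cite[Thm.~4.11]{MRS26}, and Section~\ref{sec:nap} obtains the second example of that paper from the same blocks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and their Fourier transforms}

Our terminology is that of \cite{MRS26}. Measures are complex Radon measures on $\RR$. We write $\tau_t\mu=\delta_t*\mu$ for translation and $\mu^\dagger$ for reflection in the origin. The Fourier transform is $\widehat f(\xi)=\int\ee^{-2\pi\ii x\xi}f(x)\,\dd x$, so that transforming twice amounts to reflection.

\smallskip

A measure is \emph{tempered} if it agrees on $\Ccinf(\RR)$ with a tempered distribution, with which it is then identified. It is \emph{strongly tempered} if $\int(1+|x|)^{-k}\,\dd|\mu|(x)<\infty$ for some $k$. A tempered measure $\mu$ is \emph{crystalline} if $\mu$ and $\widehat\mu$ are measures of locally finite support, and it is a \emph{Fourier quasicrystal} if, in addition, both are strongly tempered.

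\smallskip

We call $\mu$ \emph{translation bounded} (resp.\ \emph{strongly almost periodic}) \emph{as a distribution} if $\mu*\varphi$ is bounded (resp.\ Bohr almost periodic) for all $\varphi\in\Ccinf(\RR)$. Testing with $\cS(\RR)$ or $\Cc(\RR)$ instead defines these properties \emph{as a tempered distribution} or \emph{as a measure}. Since Bohr almost periodic functions are bounded, each of the six properties implies translation boundedness as a distribution.

\smallskip

We use two standard identities. For a trigonometric polynomial $W(x)=\sum_s c_s\ee^{2\pi\ii sx}$ with \emph{frequencies} $s$, and for a tempered measure $\nu$, one has
\begin{equation}\label{eq:mod}
\widehat{W\nu}\,=\,\sum_s c_s\,\tau_s\widehat\nu\,.
\end{equation}
If $\mu$ is strongly tempered and $\varphi\in\cS(\RR)$, the definition of $\widehat\mu$ gives
\begin{equation}\label{eq:bdd}
(\widehat\mu*\varphi)(x)\,=\,\int_\RR\ee^{-2\pi\ii x\xi}\,\widehat\varphi(-\xi)\,\dd\mu(\xi)\,.
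\end{equation}
The integral converges absolutely, so $\widehat\mu*\varphi$ is bounded; compare \cite[Lem.~1]{Fav24}.

\subsection{Periodic measures with an isolated atom}

The Fourier transform of a fine alternating comb has a large gap. Multiplying the comb by a Lagrange interpolation polynomial removes the atoms near the origin, except for the central one, and uses up only half of that gap.

\begin{lemma}[an isolated atom]\label{lem:atom}
For every $r\in\NN$, there is an even, $4r$-periodic measure $\nu_r$ such that $\nu_r$ and $\widehat{\nu_r}$ are measures supported in $\frac1{4r}\ZZ$, and
\[
\nu_r=\delta_0\quad\text{and}\quad\widehat{\nu_r}=0\qquad\text{on }(-r,r)\,.
\]
\end{lemma}

\begin{proof}
Put $N=4r$ and define $\nu_r=P\alpha$, where
\[
\alpha\,=\,\sum_{k\in\ZZ}(-1)^k\delta_{k/N}
\qquad\text{and}\qquad
P(x)\,=\,\prod_{k=1}^{rN}\Bigl(1-\frac{\sin^2(\pi x/N)}{\sin^2(\pi k/N^2)}\Bigr)\,.
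\]
The denominators are non-zero as $0<k/N^2\leq\frac14$. Both $\alpha$ and $P$ are even and $N$-periodic. Since $P(0)=1$ and $P(\pm k/N)=0$ for $1\leq k\leq rN$, we have $\nu_r=\delta_0$ on $(-r,r)$.

By Poisson's summation formula, $\widehat\alpha=N\sum_{k\in\ZZ}\delta_{N(k+1/2)}$, which lives on the odd multiples of $2r$. Each of the $rN$ factors of $P$ has its frequencies in $\{0,\pm\frac1N\}$, so those of $P$ lie in $\frac1N\ZZ\cap[-r,r]$. By \eqref{eq:mod}, $\widehat{\nu_r}$ is a measure supported in $\frac1N\ZZ\setminus(-r,r)$.
\end{proof}

For these measures, Kolountzakis' superposition argument takes the following form.

\begin{lemma}[superposition]\label{lem:sum}
Let $r_n\to\infty$ be positive integers, and let $W_n$ be trigonometric polynomials with frequencies in $[-1,1]$ and $W_n(0)=0$. Then $\mu_n=W_n\nu_{r_n}$ vanishes on $(-r_n,r_n)$. If
\begin{equation}\label{eq:sum}
\sum_{n=1}^\infty\int_\RR\frac{\dd|\mu_n|(x)}{1+x^2}\,<\,\infty\,,
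\end{equation}
then $\mu=\sum_n\mu_n$ is a strongly tempered crystalline measure, and $\widehat\mu=\sum_n\widehat{\mu_n}$.
\end{lemma}

\begin{proof}
On $(-r_n,r_n)$, we have $\mu_n=W_n(0)\delta_0=0$. By \eqref{eq:mod}, $\widehat{\mu_n}$ is a measure of locally finite support that vanishes on $(-r_n+1,r_n-1)$. On any bounded interval, both series thus have only finitely many non-zero terms, and they define measures of locally finite support. By \eqref{eq:sum}, $\mu$ is strongly tempered, and $\mu(\widehat\varphi)=\sum_n\mu_n(\widehat\varphi)=\sum_n\widehat{\mu_n}(\varphi)$ for all $\varphi\in\Ccinf(\RR)$.
\end{proof}

\section{A counterexample to Meyer's conjecture}

\subsection{The construction}\label{sec:main}

We now take the period of each factor $W_n$ as the gap radius of the next block.

\begin{proposition}[translates that differ by one atom]\label{prop:key}
For each $\eps\in\{\pm1\}$, there are a strongly tempered crystalline measure $\mu$ with $\mu^\dagger=\eps\mu$, and positive integers $x_n$ and $r_n\to\infty$, such that \eqref{eq:key} holds for all $n\in\NN$.
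\end{proposition}

\begin{proof}
Let $w(x)=\sin(2\pi x)$ if $\eps=-1$, and $w(x)=\cos(2\pi x)-\cos(4\pi x)$ if $\eps=1$. In both cases, $w$ is $1$-periodic, with $w^\dagger=\eps w$, $w(0)=0$ and $w(\frac14)=1$. Put $r_1=1$. Given $r_n$, choose $r_{n+1}\in16\,r_n\NN$ so large that
\begin{equation}\label{eq:def}
\mu_n\,:=\,r_n\,w\Bigl(\frac{x}{r_{n+1}}\Bigr)\,\nu_{r_n}
\qquad\text{satisfies}\qquad
\int_\RR\frac{\dd|\mu_n|(x)}{1+x^2}\,\leq\,2^{-n}\,.
\end{equation}
This is possible by dominated convergence, because $w$ is bounded and continuous with $w(0)=0$, and $(1+x^2)^{-1}$ is integrable against the periodic measure $|\nu_{r_n}|$. By Lemma~\ref{lem:sum}, $\mu=\sum_n\mu_n$ is a strongly tempered crystalline measure. As every $\nu_r$ is even, we have $\mu^\dagger=\eps\mu$.

Let $I_n=(-r_n,r_n)$ and $x_n=r_{n+1}/4$, which is a multiple of $4r_n$. We compute $\tau_{-x_n}\mu_m-\mu_m$ on $I_n$.
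\begin{itemize}
\item[(i)] For $m<n$, it is zero, since $\mu_m$ has period $r_{m+1}$, which divides $x_n$.
\item[(ii)] For $m>n$, it is zero, since $\mu_m$ vanishes on $I_{n+1}$, which contains $I_n$ and $x_n+I_n$.
\item[(iii)] For $m=n$, it is $r_n\delta_0$. Indeed, $\mu_n$ vanishes on $I_n$. On $x_n+I_n$, we have $\nu_{r_n}=\delta_{x_n}$ by periodicity, and hence $\mu_n=r_nw(\frac14)\,\delta_{x_n}=r_n\delta_{x_n}$.
\end{itemize}
Summing over $m$ gives \eqref{eq:key}.
\end{proof}

It remains to apply the usual projection onto an eigenspace of the Fourier transform, compare \cite{BSS23,MRS26}. Due to the parity of $\mu$, it has only two terms.

\begin{theorem}[a translation-unbounded eigenmeasure]\label{thm:main}
For each $\lambda\in\{\pm1,\pm\ii\}$, there is a crystalline measure $\eta$ on $\RR$ with $\widehat\eta=\lambda\eta$ and the following properties.
\begin{itemize}
\item[(a)] For every non-zero $\varphi\in\Ccinf(\RR)$, the function $\eta*\varphi$ is unbounded, hence not Bohr almost periodic. In particular, $\eta$ is neither translation bounded nor strongly almost periodic, whether as a distribution, as a tempered distribution or as a measure.
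\item[(b)] $\eta$ is not strongly tempered.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\mu$ from Proposition~\ref{prop:key} with $\eps=\lambda^2$, and set
\[
\eta\,:=\,\mu+\lambda^{-1}\widehat\mu\,.
\]
This is a tempered measure of locally finite support, and $\widehat\eta=\widehat\mu+\lambda^{-1}\mu^\dagger=\widehat\mu+\lambda\mu=\lambda\eta$. Thus $\eta$ is crystalline.

\smallskip

\noindent\textbf{Ad (a):} Fix $x$ with $\varphi(x)\neq0$. Once $(-r_n,r_n)$ contains $x-\supp(\varphi)$, Equation~\eqref{eq:key} gives
\[
(\mu*\varphi)(x+x_n)\,=\,(\mu*\varphi)(x)+r_n\,\varphi(x)\,.
\]
Hence $\mu*\varphi$ is unbounded. Since $\widehat\mu*\varphi$ is bounded by \eqref{eq:bdd}, $\eta*\varphi$ is unbounded.

\smallskip

\noindent\textbf{Ad (b):} Otherwise, $\eta*\varphi=\lambda^{-1}\widehat\eta*\varphi$ would be bounded by \eqref{eq:bdd}, contrary to (a).
\end{proof}

\subsection{Relation to the earlier counterexamples}\label{sec:compare}

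Theorem~\ref{thm:main} contains all that \cite[Thm.~4.11]{MRS26} asserts about its eigenmeasure. The statement given there also lists formulae and vanishing relations for two auxiliary measures, which are particular to that construction, and it records the divergent series that contradicts Bessel's inequality. We had no need for such a series, but it diverges for our measures as well, again for all test functions at once.

\begin{proposition}[divergent square sums]
Let $\mu$ and $\eta$ be the measures constructed above. For every non-zero $\varphi\in\Ccinf(\RR)$, we have
\[
\sum_{\xi\in\RR}\bigl|\widehat\mu(\{\xi\})\,\widehat\varphi(\xi)\bigr|^2\,=\,\sum_{\xi\in\RR}\bigl|\eta(\{\xi\})\,\widehat\varphi(\xi)\bigr|^2\,=\,\infty\,.
\]
\end{proposition}

\begin{proof}
Consider the increasing lattices $L_n=\frac1{4r_n}\ZZ$, and put $s_n=1/r_{n+1}\leq\frac1{16r_n}$. By \eqref{eq:mod} and \eqref{eq:def}, $\widehat{\mu_n}$ is supported in $L_n+\{\pm s_n,\pm2s_n\}\subset L_{n+1}\setminus L_n$, so these supports are pairwise disjoint. Moreover, $s_n$ differs from $-s_n$ and $\pm2s_n$ modulo $L_n$. Therefore,
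\[
\bigl|\widehat\mu(\{\xi+s_n\})\bigr|\,=\,\frac{r_n}{2}\,\bigl|\widehat{\nu_{r_n}}(\{\xi\})\bigr|\qquad\text{for all }\xi\in L_n\,.
\]
Let $\varphi_n(x)=\ee^{-2\pi\ii s_nx}\varphi(x)$. The $4r_n$-periodic function $\nu_{r_n}*\varphi_n$ has the Fourier coefficients $\widehat{\nu_{r_n}}(\{\xi\})\,\widehat\varphi(\xi+s_n)$ with $\xi\in L_n$. For large $n$, the interval $(-r_n/2,r_n/2)$ contains $\supp(\varphi)$, and then $\nu_{r_n}*\varphi_n=\varphi_n$ on this interval. Parseval's identity gives
\[
\sum_{\xi\in L_n+s_n}\bigl|\widehat\mu(\{\xi\})\,\widehat\varphi(\xi)\bigr|^2\,\geq\,\frac{r_n^2}{4}\cdot\frac{\|\varphi\|_2^2}{4r_n}\,\xrightarrow{\ n\to\infty\ }\,\infty\,.
\]
The claim for $\eta$ follows, since $\sum_\xi|\mu(\{\xi\})\widehat\varphi(\xi)|<\infty$ by strong temperedness of $\mu$.
\end{proof}

\begin{remark}[Favorov's measure]
By a theorem of Schwartz \cite[Ch.~VI, \S8, Thm.~XXV]{Sch66}, a distribution $T$ such that $T*\varphi$ is bounded for all $\varphi\in\Ccinf(\RR)$ is a finite sum of derivatives of bounded functions. Then $T*\varphi$ is bounded for all $\varphi\in\cS(\RR)$, too. Consequently, the example in \cite{Fav24} already has an unbounded convolution with \emph{some} function in $\Ccinf(\RR)$. This route requires both Favorov's construction and Schwartz' theorem, and it gives no control over the test function. We have used neither. \exend
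\end{remark}

\section{A norm almost periodic example}\label{sec:nap}

We finally recover the existence statement of \cite[Thm.~5.1]{MRS26}. Put $\|\mu\|=\sup_{x\in\RR}|\mu|([x,x+1])$. A measure with $\|\mu\|<\infty$ is translation bounded. It is \emph{norm almost periodic} if, for every $\delta>0$, the set of $t$ with $\|\tau_t\mu-\mu\|<\delta$ is relatively dense.

\smallskip

As in \cite{MRS26}, the idea is to use trigonometric polynomials with small supremum and large coefficient sum. In place of the Kahane--Salem products employed there, we take
\[
w_K(x)\,=\,\sum_{k=1}^K\frac{\sin(2\pi kx)}{k}\,.
\]
It is classical that $|w_K(x)|\leq C$, with a constant $C$ independent of $K$ and $x$ \cite[Ch.~II, \S9]{Zyg59}.

\begin{theorem}
There is a crystalline measure $\mu$ on $\RR$ with the following properties.
\begin{itemize}
\item[(a)] $\mu$ is a translation-bounded, norm almost periodic measure.
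\item[(b)] $\widehat\mu$ is strongly almost periodic as a tempered distribution.
\item[(c)] $\widehat\mu$ is not strongly tempered. In particular, $\mu$ is not a Fourier quasicrystal.
\end{itemize}
\end{theorem}

\begin{proof}
Put $r_1=1$. Given $r_n$, let $c_n=2^{-n}/\|\nu_{r_n}\|$, and pick an atom $\xi_n$ of $\widehat{\nu_{r_n}}$, of mass $b_n\neq0$. Note that $|\xi_n|\geq r_n$. Choose $K_n$ such that $c_n|b_n|\sum_{k=1}^{K_n}\frac1k\geq\ee^{|\xi_n|}$, and set
\[
r_{n+1}\,:=\,16K_nr_n\qquad\text{and}\qquad
\mu_n\,:=\,c_n\,w_{K_n}\Bigl(\frac{x}{r_{n+1}}\Bigr)\,\nu_{r_n}\,.
\]
Then $\|\mu_n\|\leq C2^{-n}$, which implies \eqref{eq:sum}. By Lemma~\ref{lem:sum}, $\mu=\sum_n\mu_n$ is a strongly tempered crystalline measure.

\smallskip

\noindent\textbf{Ad (a):} We have $\|\mu\|\leq C$. As $\mu_1,\dots,\mu_n$ have period $r_{n+1}$, we also have $\|\tau_t\mu-\mu\|\leq C2^{1-n}$ for all $t\in r_{n+1}\ZZ$.

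\smallskip

\noindent\textbf{Ad (b):} For $\varphi\in\cS(\RR)$, Equation~\eqref{eq:bdd} expresses $\widehat\mu*\varphi$ as an absolutely convergent trigonometric series, which is Bohr almost periodic.

\smallskip

\noindent\textbf{Ad (c):} Let $L_n=\frac1{4r_n}\ZZ$. The frequencies $k/r_{n+1}$ with $0<|k|\leq K_n$ belong to $L_{n+1}$ and have modulus at most $\frac1{16r_n}$, so they are distinct and non-zero modulo $L_n$. By \eqref{eq:mod}, the measures $\widehat{\mu_n}$ are thus supported in the disjoint sets $L_{n+1}\setminus L_n$, and the mass of $\widehat\mu$ at $\xi_n+k/r_{n+1}$ has modulus $c_n|b_n|/(2|k|)$. Summing over $k$ gives $|\widehat\mu|([\xi_n-1,\xi_n+1])\geq\ee^{|\xi_n|}$. Since $|\xi_n|\to\infty$, the claim follows.
\end{proof}

As $\mu$ is odd, the pair $\sigma=-\widehat\mu$ and $\Sigma=\mu$ satisfies $\widehat\sigma=\Sigma$, in line with the notation of \cite{MRS26}.

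\end{document}
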